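\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FIO}{\mathrm{FIO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{abstract}
The Gabor matrix of a Fourier integral operator of Schr\"odinger type decays rapidly away from the graph of its canonical transformation. We prove a converse for every bi-Lipschitz canonical transformation, with no restriction on caustics and no smoothness assumption. Once a fixed number of auxiliary variables is added, every unitary operator with this decay is \emph{exactly} the restriction to an invariant subspace of a finite product of Fourier transforms and chirps $e^{2\pi iP}$, where $P$ has bounded derivatives of order at least two. Up to a bounded error in the symplectic condition, this property characterizes the class. Non-unitary operators are multiples of compressions of such products, with a length depending only on the dimension. In particular, Schr\"odinger propagators with Hamiltonians of quadratic growth have exact time slicing formulas, with a number of slices independent of Planck's constant. We also show that auxiliary variables cannot be avoided.
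\end{abstract}

\title{Exact Factorization of Fourier Integral Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fourier integral operators (FIOs) describe how the solutions of an evolution equation follow the classical trajectories in phase space. The global class suited to Schr\"odinger equations goes back to Asada and Fujiwara \cite{AF} and to Helffer and Robert, see \cite{He}. Its basic members, the FIOs \emph{of type I}, are
\begin{equation}\label{typeI}
Tf(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .
\end{equation}
Here $\sigma$ is bounded with all its derivatives, and the real phase satisfies
\begin{equation}\label{phase}
|\partial^\alpha\Phi|\leq C_\alpha\quad(|\alpha|\geq2),\qquad
|\det\partial^2_{x,\eta}\Phi|\geq\delta>0 .
\end{equation}
Let $g$ be the normalized Gaussian and $\pi(z)$ the time-frequency shift by $z\in\R^{2d}$. Cordero, Nicola and Rodino \cite{CNR} proved that the Gabor matrix of \eqref{typeI} obeys
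\begin{equation}\label{decay}
|\la T\pi(w)g,\pi(z)g\ra|\leq C_N\la z-\chi(w)\ra^{-N}\qquad\text{for every }N,
\end{equation}
where $\chi$ is the canonical transformation generated by $\Phi$.

Unlike formula \eqref{typeI}, estimate \eqref{decay} is stable under composition and survives at caustics. For this reason it has become a definition \cite{CGNR}, close to those of Bony \cite{Bo} and Tataru \cite{Ta}. We write $\FIO(\chi)$ for the class of bounded operators satisfying it. The drawback of this definition is that it does not say what the operators are.

The converse problem is to recover an oscillatory integral from \eqref{decay}. It has been solved in two cases. If $\chi$ is generated by a phase satisfying \eqref{phase}, then the elements of $\FIO(\chi)$ are of type I \cite[Section 4]{CGNR}. If $\chi$ is linear, they are products of a pseudodifferential operator and a metaplectic operator, and there are integral formulas valid at caustics \cite{CGNR,CNR2}. For a nonlinear $\chi$ with caustics one can use complex phases \cite{LSV} or microlocal factorizations \cite{HUVW}. We are not aware of a global representation with a real phase, nor of any list of generators for these classes.

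We solve the converse problem in general, using only the two simplest operators of the theory. Call a real function $P\in C^\infty(\R^m)$ a \emph{potential} if all its derivatives of order at least two are bounded. Let $U_P$ be the multiplication by the chirp $e^{2\pi iP}$, which is the FIO with phase $x\eta+P(x)$ and symbol $1$. A \emph{cascade} of length $K$ in $m$ variables is a product
\begin{equation}\label{cascade}
U=U_{P_K}\,\cF\,U_{P_{K-1}}\,\cF\cdots\cF\,U_{P_0}
\end{equation}
on $L^2(\R^m)$, where $\cF$ is the Fourier transform.

Estimate \eqref{decay} does not see a bounded perturbation of $\chi$, so it is natural to allow a bounded error in the symplectic condition. Let $\lambda=\frac12(\xi\,dx-x\,d\xi)$. We call $\chi:\R^{2d}\to\R^{2d}$ \emph{coarsely canonical} if there are $L\geq1$ and a locally Lipschitz function $S$ such that
\begin{gather}
L^{-1}|z-w|-L\leq|\chi(z)-\chi(w)|\leq L|z-w|,\label{qi}\\
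|\chi^*\lambda-\lambda-dS|\leq L\quad\text{almost everywhere.}\label{exact}
\end{gather}
Every bi-Lipschitz map whose differential is symplectic almost everywhere is coarsely canonical, because $\chi^*\lambda-\lambda$ is then a closed, locally bounded form. Our main result is the following (see Theorem \ref{main}).

\vskip0.3truecm
\textbf{Theorem 1.} \emph{Let $k=15d+5$. There is a unit vector $h\in\cS(\R^k)$ such that, for every unitary operator $T$ on $L^2(\R^d)$, the following are equivalent:}

(a) \emph{$T\in\FIO(\chi)$ for some coarsely canonical $\chi$;}

(b) \emph{there is a cascade $U$ in $d+k$ variables such that}
\begin{equation}\label{restr}
U(f\otimes h)=(Tf)\otimes h\qquad\text{\emph{for all} }f\in L^2(\R^d).
\end{equation}
\vskip0.3truecm

There is no remainder in \eqref{restr}, and the auxiliary variables return to their initial state. The statement seems to be new even for $\chi=\id$, that is, for unitary pseudodifferential operators with symbols in $S^0_{0,0}$. The bounds on the potentials are essential: they make each factor an FIO of the same class, and this is what gives (b)$\Rightarrow$(a).

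For operators which need not be unitary we obtain an integral representation of fixed length (see Theorem \ref{compression}).

\vskip0.3truecm
\textbf{Theorem 2.} \emph{Let $\chi$ be coarsely canonical and $T\in\FIO(\chi)$. There are $c>0$ and potentials $P_0,\dots,P_K$ on $\R^{d+k}$, with $K$ bounded in terms of $d$ alone, such that for $f\in\cS(\R^d)$}
\begin{equation}\label{integral}
Tf(x_K)=c\int e^{2\pi i\Psi(y_0,\dots,y_K)}f(x_0)\,h(x_0')\,\overline{h(x_K')}\,dy_0\cdots dy_{K-1}\,dx_K' .
\end{equation}
\emph{Here $y_i=(x_i,x_i')\in\R^d\times\R^k$, the integral is iterated, and}
\[
\Psi=\sum_{i=0}^KP_i(y_i)-\sum_{i=1}^Ky_{i-1}y_i .
\]
\vskip0.3truecm

Thus the whole operator, symbol included, is encoded in a real phase with bounded derivatives of order at least two.

One might hope to work in the original variables, at least if general FIOs of type I are allowed as factors. This is not possible (see Propositions \ref{entropy} and \ref{spiral}).

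\vskip0.3truecm
\textbf{Theorem 3.} (i) \emph{Theorems 1 and 2 are false with fewer than $d$ auxiliary variables.}

(ii) \emph{For $d=1$ there are a smooth canonical transformation $\chi$, with bounded derivatives of all positive orders, and an operator in $\FIO(\chi)$ which lies outside the $C^*$-algebra generated by $\cF$ and all the FIOs of type I.}
\vskip0.3truecm

So $k$ has the right order of magnitude. We do not determine its optimal value.

As an application, consider the Cauchy problem
\begin{equation}\label{cauchy}
i\hbar\,\partial_tu=H^w(t,x,\hbar D)u,\qquad u(0)=f,
\end{equation}
where the real symbol $H$ has bounded derivatives of order at least two. Splitting formulas and time slicing approximations of path integrals usually reproduce the solution only in the limit of infinitely many steps. Exact finite splittings are known for quadratic Hamiltonians \cite{Be}, and Hamiltonian maps can be approximated by products of shears \cite{BT}. In Section \ref{schr} we show that, with auxiliary variables, \eqref{cauchy} always has an exact splitting into free evolutions and potential kicks, with a number of steps independent of $\hbar$. The kicks are built from the propagator itself, so this is a structure theorem and not a numerical scheme.

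The proof of Theorem 1 has three steps. In Section \ref{classical} we realize $\chi$ on a subspace by three nonlinear shears. This is a symplectic version of Klee's extension trick \cite{Kl}, combined with Whitney's extension theorem. What remains is a unitary pseudodifferential operator. There is no asymptotic calculus in $S^0_{0,0}$ with which to remove it, and in Section \ref{psdo} we express it instead through a fixed number of bounded multipliers. In Section \ref{sums} we turn the resulting finite sum into a product.

This last step borrows from quantum computation: linear combinations of unitaries \cite{CW}, oblivious amplitude amplification \cite{BCCKS}, and the encoding of a finite system in an oscillator by Gottesman, Kitaev and Preskill \cite{GKP}. We need an exact version of that encoding inside the Schwartz class. Related finite dimensional constructions are the block encodings of discretized pseudodifferential operators in \cite{LNY}, the factorization of matrices into diagonal and circulant factors \cite{HP}, and the synthesis of unitary matrices in \cite{NSY}. The three steps are assembled in Section \ref{proofs}, and Theorem 3 is proved in Section \ref{necessity}.

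\vspace{5mm}
\textbf{Notation.} The scalar product of $x,y\in\R^m$ is $xy$, and $\la x\ra=(1+|x|^2)^{1/2}$. We use $\cF f(\xi)=\int f(t)e^{-2\pi it\xi}dt$, $D=(2\pi i)^{-1}\nabla$, and $\pi(x,\xi)f(t)=e^{2\pi i\xi t}f(t-x)$. In every dimension $m$ we put $g(t)=2^{m/4}e^{-\pi|t|^2}$. Norms without subscript are $L^2$ norms or operator norms. The space $C_b^\infty$ consists of the smooth functions which are bounded with all their derivatives.

We fix $\varphi\in C_c^\infty((-\frac14,\frac14))$ with $\varphi\geq0$, $\varphi>0$ on $[-\frac18,\frac18]$ and $\|\varphi\|=1$, and we set $\varphi_l=\varphi^{\otimes l}$. For a unit vector $h\in\cS(\R^l)$ we put $J_hf=f\otimes h$, and $J_l=J_{\varphi_l}$. The corresponding embedding of phase spaces is $j(z)=(z,0)$.

In Sections 2--6, the bounds in each conclusion depend only on the dimensions and on the bounds in the hypotheses. The metaplectic operators used in the constructions depend only on the dimensions.

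\section{Time-Frequency Methods}

\subsection{The short-time Fourier transform}
Let $V_\gamma f(z)=\la f,\pi(z)\gamma\ra$. If $\gamma\in\cS$ and $\|\gamma\|=1$, then
\begin{equation}\label{inv}
f=\int V_\gamma f(z)\,\pi(z)\gamma\,dz .
\end{equation}
A set of functions $f$ is bounded in $\cS$ if and only if $|V_\gamma f(z)|\leq C_N\la z\ra^{-N}$ for all $N$, uniformly in $f$. See \cite[Chapters 3 and 11]{Gr} for both facts.

\subsection{Operators concentrated along a map}
We need the class $\FIO(\chi)$ between spaces of different dimensions.

\begin{definition}
Let $\chi:\R^{2d}\to\R^{2m}$ be Lipschitz. A bounded operator $T:L^2(\R^d)\to L^2(\R^m)$ belongs to $\FIO(\chi)$ if \eqref{decay} holds for all $w\in\R^{2d}$ and $z\in\R^{2m}$.
\end{definition}

For the canonical transformations of \cite{CNR}, this is equivalent to the estimate proved there on the lattice of a Gabor frame \cite[Theorem 3.1]{CGNR}. Clearly $\FIO(\chi)$ is a vector space, and it does not change if $\chi$ is modified by a bounded Lipschitz map. Moreover $J_h\in\FIO(j)$.

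\begin{lemma}\label{calculus}
Put $T_w=\pi(\chi(w))^*T\pi(w)$.

{\rm(i)} $T\in\FIO(\chi)$ if and only if the family $\{T_wg\}_w$ is bounded in $\cS$. In that case $\{T_w\gamma\}_{w,\gamma}$ is bounded in $\cS$ whenever $\gamma$ runs over a bounded subset of $\cS$.

{\rm(ii)} If $T_i\in\FIO(\chi_i)$, then $T_2T_1\in\FIO(\chi_2\circ\chi_1)$.

{\rm(iii)} If $\chi$ satisfies \eqref{qi} and $T_1,T_2\in\FIO(\chi)$, then $T_1T_2^*\in\FIO(\id)$.
\end{lemma}

\begin{proof}
(i) The equivalence follows from
\[
|V_g(T_wg)(u)|=|\la T\pi(w)g,\pi(\chi(w)+u)g\ra| .
\]
By \eqref{inv} and the Lipschitz property,
\begin{align*}
|V_g(T_w\gamma)(u)|&\leq C_N\int|V_g\gamma(v)|\,\la\chi(w)+u-\chi(w+v)\ra^{-N}dv\\
&\lesssim\la u\ra^{-N}\int|V_g\gamma(v)|\,\la v\ra^Ndv ,
\end{align*}
which gives the second assertion.

(ii) Apply (i) to $(T_2T_1)_w=(T_2)_{\chi_1(w)}(T_1)_w$.

(iii) Expanding $T_2^*\pi(z')g$ by \eqref{inv}, we find
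\begin{align*}
|\la T_1T_2^*\pi(z')g,\pi(z)g\ra|
&\lesssim\int\la z-\chi(w)\ra^{-N}\la z'-\chi(w)\ra^{-N-2d-1}dw\\
&\lesssim\la z-z'\ra^{-N}\int\la z'-\chi(w)\ra^{-2d-1}dw .
\end{align*}
By \eqref{qi}, the set $\{w:|z'-\chi(w)|\leq R\}$ has diameter $O(1+R)$. Hence the last integral is bounded uniformly in $z'$.
\end{proof}

\subsection{Cascades}
Let $\cG_m$ be the set of cascades in $m$ variables. It is a group, since $\cF^4=I$.

By a \emph{metaplectic operator} we mean a unitary operator $\mu$ such that $\mu\pi(z)\mu^{-1}$ is a multiple of $\pi(\mathcal Az)$ for some symplectic matrix $\mathcal A$. Each $\mathcal A$ determines such an operator up to a constant factor \cite{Fo}, and $\mu\in\FIO(\mathcal A)$. The symplectic group is generated by the matrices of $\cF$ and of the quadratic chirps. Therefore $\cG_m$ contains all metaplectic operators, and in particular the partial Fourier transforms. It follows that $U\otimes I\in\cG_{m+l}$ for $U\in\cG_m$.

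To a potential $P$ we associate the shear
\[
\kappa_P(x,\xi)=(x,\xi+\nabla P(x)).
\]
Up to a constant of modulus one, $\pi(\kappa_P(w))^*U_P\pi(w)g$ equals
\[
e^{2\pi i(P(x+t)-P(x)-t\nabla P(x))}g(t),\qquad w=(x,\xi).
\]
This family is bounded in $\cS$, so $U_P\in\FIO(\kappa_P)$. By Lemma \ref{calculus}, every cascade belongs to $\FIO(\kappa)$ for a smooth bi-Lipschitz symplectomorphism $\kappa$.

A \emph{multiplier} will be an operator $\mu^{-1}a\mu$, where $\mu$ is metaplectic and $a\in C_b^\infty$ acts by multiplication. The Fourier multipliers $b(D)$ with $b\in C_b^\infty$ are examples. We call the multiplier \emph{elementary} if $a=e^{2\pi iv}$ with $v\in C_b^\infty$ real. The elementary multipliers generate a group
\[
\cG^0_m\subset\cG_m\cap\FIO(\id).
\]
Every multiplier is a linear combination of four elementary ones. Indeed, with $s=2+2\sup|a|$ we have
\begin{equation}\label{four}
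a=s(\cos2\pi v_1+i\cos2\pi v_2),
\end{equation}
where $2\pi v_1=\arccos(\operatorname{Re}a/s)$ and $2\pi v_2=\arccos(\operatorname{Im}a/s)$ belong to $C_b^\infty$.

\section{Factorization of canonical transformations}\label{classical}

We use the Whitney--Glaeser extension theorem in the following form, see \cite{Gl} or \cite[Section 3]{ALM}. Let $E\subset\R^m$, and let $F:E\to\R$ and $G:E\to\R^m$ satisfy
\begin{equation}\label{whitney}
|G(x)-G(y)|\leq M|x-y|,\qquad|F(x)-F(y)-G(y)(x-y)|\leq M|x-y|^2 .
\end{equation}
Then there is $\tilde F\in C^1(\R^m)$, with $CM$-Lipschitz gradient, such that $\tilde F=F$ and $\nabla\tilde F=G$ on $E$.

The next lemma says that one shear can change the momenta along a submanifold at will. The only requirements are that the positions separate its points and that the change is exact up to a bounded error.

\begin{lemma}\label{kick}
Let $q,p:\R^l\to\R^m$ be Lipschitz, with $|q(z)-q(w)|\geq L^{-1}|z-w|-L$. Suppose that the form $p\,dq-dS$ is bounded for some locally Lipschitz $S$. Then there is a potential $P$ on $\R^m$ such that
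\[
\sup_z|\nabla P(q(z))-p(z)|<\infty .
\]
\end{lemma}

\begin{proof}
Fix $w$. The differential of $z\mapsto S(z)-p(w)q(z)$ is $(p(z)-p(w))\,dq$ plus a bounded form. It is therefore $O(1+|z-w|)$ almost everywhere, and
\begin{equation}\label{taylor}
|S(z)-S(w)-p(w)(q(z)-q(w))|\lesssim|z-w|+|z-w|^2 .
\end{equation}
We may assume $L\geq1$. For distinct points of $\Gamma=2L^2\Z^l$ we have $|z-w|\geq1$ and $|q(z)-q(w)|\geq|z-w|/(2L)$. By \eqref{taylor}, the functions $F(q(z))=S(z)$ and $G(q(z))=p(z)$ satisfy \eqref{whitney} on $E=q(\Gamma)$.

Let $P$ be the convolution of the extension $\tilde F$ with a fixed real test function of integral one. Then $P$ is a potential and $\nabla P-\nabla\tilde F$ is bounded. This gives the desired bound on $\Gamma$. It extends to $\R^l$ because $q$, $p$ and $\nabla P$ are Lipschitz.
\end{proof}

\begin{theorem}\label{three}
Let $\chi$ be coarsely canonical on $\R^{2d}$. There is a composition $\kappa$ of three shears $\kappa_P$ and of linear symplectic maps of $\R^{8d}$ such that $\kappa\circ j-j\circ\chi$ is bounded. Hence there is a cascade $X\in\cG_{4d}$, of length depending only on $d$, such that
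\[
X\in\FIO(\kappa),\qquad XJ_{3d}\in\FIO(j\circ\chi).
\]
\end{theorem}

\begin{proof}
Write $\lambda=Bz\,dz$, with $B(x,\xi)=\frac12(\xi,-x)$. Denote the points of $\R^{8d}$ by $(q_1,q_2;p_1,p_2)$, with $q_i,p_i\in\R^{2d}$, and consider the maps
\begin{align*}
\iota_0(z)&=(z,\,0;\;Bz,\,0),&\iota_1(z)&=(z,\,\chi(z);\;Bz,\,0),\\
\iota_2(z)&=(z,\,\chi(z);\;0,\,B\chi(z)),&\iota_3(z)&=(0,\,\chi(z);\;0,\,B\chi(z)).
\end{align*}
The linear maps $\iota_0$ and $w\mapsto(0,w;0,Bw)$ pull the form $p\,dq$ back to $\lambda$, so they are symplectic embeddings. Consequently there are linear symplectic maps $\mathcal A_0,\mathcal A_1$ of $\R^{8d}$ with $\mathcal A_0\circ j=\iota_0$ and $\mathcal A_1\circ\iota_3=j\circ\chi$.

We pass from $\iota_{r-1}$ to $\iota_r$ in the linear symplectic coordinates listed below. In each case the two maps have the same positions $q(z)$, and their momenta differ by $p(z)$.

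\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$r$&positions&momenta&$q(z)$&$p(z)$&$p\,dq$\\
\hline
1&$(q_1,p_2)$&$(p_1,-q_2)$&$(z,0)$&$(0,-\chi(z))$&$0$\\
\hline
2&$(q_1,q_2)$&$(p_1,p_2)$&$(z,\chi(z))$&$(-Bz,B\chi(z))$&$\chi^*\lambda-\lambda$\\
\hline
3&$(p_1,q_2)$&$(-q_1,p_2)$&$(0,\chi(z))$&$(z,0)$&$0$\\
\hline
\end{tabular}
\end{center}
\medskip

By \eqref{qi} and \eqref{exact}, Lemma \ref{kick} applies to each row. It gives a shear $\kappa_r$, in the coordinates of that row, such that $\kappa_r\circ\iota_{r-1}-\iota_r$ is bounded. All these maps are Lipschitz, so $\kappa=\mathcal A_1\kappa_3\kappa_2\kappa_1\mathcal A_0$ has the required property.

Let $X$ be the corresponding product of three chirps and of metaplectic operators. The last assertion follows from Lemma \ref{calculus}(ii).
\end{proof}

\section{Pseudodifferential operators as compressions of multipliers}\label{psdo}

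We first factor a rapidly decreasing function through a weight which a Fourier multiplier can produce from $\varphi_l$.

\begin{lemma}\label{weight}
Let $F(w,u)$ be smooth on $\R^{l'}\times\R^l$, where $l'\geq0$, and assume that
\[
|\partial^\alpha F(w,u)|\leq C_{\alpha,N}\la u\ra^{-N}\qquad\text{for all }\alpha,N .
\]
There is $b\in C_b^\infty(\R^l)$ such that $\rho=b(D)\varphi_l$ is a strictly positive Schwartz function and $F(w,u)/\rho(u)^2\in C_b^\infty$.

In particular, every $\Omega\in\cS(\R^l)$ can be written as $\Omega=a\,b(D)\varphi_l$ with $a,b\in C_b^\infty(\R^l)$.
\end{lemma}

\begin{proof}
Let $M_{r,N}=1+\max_{|\alpha|\leq r}C_{\alpha,N}$, and put
\[
E_r(u)=\inf_NM_{r,N}\la u\ra^{-N},\qquad E(u)=\sum_{r\geq0}2^{-r}M_{r,r}^{-1}E_r(u).
\]
Each $E_r$ is rapidly decreasing, and $M_{r,r}^{-1}E_r\leq\la u\ra^{-N}$ for $r\geq N$. Hence $E$ is rapidly decreasing. Moreover $|\partial^\alpha F(w,u)|\lesssim_\alpha E(u)$ for every $\alpha$.

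For $\nu\in\frac14\Z^l$ set
\[
\varepsilon_\nu=e^{-|\nu|}+\sup_{|u-\nu|_\infty\leq1/4}E(u)^{1/2},\qquad
\rho_\nu=\sum_{\nu'}e^{-|\nu-\nu'|}\varepsilon_{\nu'} .
\]
The sequence $\rho_\nu$ is positive and rapidly decreasing, and $\rho_\nu\leq e^{|\nu-\nu'|}\rho_{\nu'}$. Let $b(\eta)=\sum_\nu\rho_\nu e^{-2\pi i\nu\eta}$, so that
\[
\rho(u)=\sum_\nu\rho_\nu\,\varphi_l(u-\nu).
\]
Given $u$, choose $\nu$ with $|u-\nu|_\infty\leq\frac18$. Then $\rho(u)\gtrsim\rho_\nu\geq E(u)^{1/2}$ and $|\partial^\alpha\rho(u)|\lesssim_\alpha\rho_\nu\lesssim\rho(u)$. It follows that $|\partial^\alpha(\rho^{-2})|\lesssim_\alpha\rho^{-2}\lesssim E^{-1}$ wherever $E>0$. Since all derivatives of $F$ vanish where $E=0$, Leibniz' rule gives $F\rho^{-2}\in C_b^\infty$.

For the last assertion take $F=\Omega$ and $a=\rho\cdot(\Omega\rho^{-2})$.
\end{proof}

\begin{proposition}\label{five}
Let $A\in\FIO(\id)$ on $L^2(\R^m)$. There is a product $M$ of five multipliers on $L^2(\R^{4m})$ such that $A=J_{3m}^*MJ_{3m}$.
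\end{proposition}

\begin{proof}
Let $\gamma=\varphi_m$ and $A_w=\pi(w)^*A\pi(w)$. For $w,u\in\R^{2m}$ define
\[
F(w,u)=\la A_w\gamma,\pi(u)\gamma\ra .
\]
If $w=(x,\xi)$ and $\gamma_1\in\cS$, then
\[
\partial_{x_i}\pi(w)\gamma_1=-\pi(w)\partial_i\gamma_1,\qquad
\partial_{\xi_i}\pi(w)\gamma_1=2\pi i\,\pi(w)\big((x_i+t_i)\gamma_1\big).
\]
When we differentiate $\la A\pi(w)\gamma_1,\pi(w)\gamma_2\ra$, the two terms containing $x_i$ cancel. Hence every derivative of $F$ is a finite sum of terms $p(u)\la A_w\gamma_1,\pi(u)\gamma_2\ra$, with $p$ a polynomial and $\gamma_1,\gamma_2\in\cS$. By Lemma \ref{calculus}(i), $F$ satisfies the hypothesis of Lemma \ref{weight}. Thus
\[
F(w,u)=a(w,u)\rho(u)^2,\qquad a\in C_b^\infty(\R^{4m}),\quad0<\rho\in\cS(\R^{2m}).
\]

Formula \eqref{inv} gives $A\pi(w)\gamma=\int F(w,u)\pi(w)\pi(u)\gamma\,du$. Applying \eqref{inv} also to $f$, we obtain for $f,f'\in\cS$
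\begin{equation}\label{bil}
\la Af,f'\ra=\iint a(w,u)\;\rho(u)V_\gamma f(w)\;\overline{\rho(u)V_{\pi(u)\gamma}f'(w)}\,dw\,du .
\end{equation}
The operator
\[
\mu G(x,\xi)=\int G(t,t-x)e^{-2\pi it\xi}dt
\]
is metaplectic on $L^2(\R^{2m})$, and $V_{\gamma_1}f=\mu(f\otimes\overline{\gamma_1})$. Define $\Omega_1,\Omega_2\in\cS(\R^{3m})$ by
\[
\Omega_1(t,u)=\rho(u)\gamma(t),\qquad\Omega_2(t,u)=\rho(u)\overline{\pi(u)\gamma(t)} .
\]
With the multiplier $M_0=(\mu\otimes I)^{-1}a\,(\mu\otimes I)$, identity \eqref{bil} becomes
\[
\la Af,f'\ra=\la M_0(f\otimes\Omega_1),f'\otimes\Omega_2\ra .
\]
By Lemma \ref{weight}, $\Omega_i=B_i\varphi_{3m}$, where $B_i$ is a product of two multipliers. We take $M=(I\otimes B_2^*)M_0(I\otimes B_1)$.
\end{proof}

\begin{corollary}\label{finite}
If $A\in\FIO(\id)$ is unitary on $L^2(\R^m)$, there is a unitary operator $\tilde A$ on $L^2(\R^{4m})$ with $\tilde AJ_{3m}=J_{3m}A$ which is a sum of three terms, each a product of at most eleven multipliers.
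\end{corollary}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\varphi_{3m}$. If $\psi\in C_c^\infty(\R^{3m})$ equals $1$ on $[-\frac12,\frac12]^{3m}$, then
\[
\Pi f=\varphi_{3m}\cdot\big(\psi*(\varphi_{3m}f)\big).
\]
So $\Pi$ is a product of three multipliers. The operator
\[
\tilde A=A\otimes\Pi+I\otimes(I-\Pi)=(I\otimes\Pi)M(I\otimes\Pi)+I-I\otimes\Pi
\]
has the required properties.
\end{proof}

\section{From sums to products}\label{sums}

We fix $n=4^{12}$. Our first task is to find an $n$-dimensional space of Schwartz functions on which elementary multipliers realize every unitary matrix without error.

Choose a smooth $1$-periodic function $\theta(\eta)=\sum_{r\in\Z}\theta_re^{-2\pi ir\eta}$, supported in $\Z+(-\frac1{4n},\frac1{4n})$, with $\int_0^1|\theta|^2=1$. For $l\in\Z/n\Z$ define
\[
e_l(y)=\sum_{r\in\Z}\theta_r\,e^{2\pi irl/n}\varphi(y-r),\qquad\text{so that}\quad
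\hat e_l(\eta)=\theta(\eta-l/n)\hat\varphi(\eta).
\]
The translates of $\varphi$ are orthonormal and the functions $\theta(\cdot-l/n)$ have disjoint supports. Hence the $e_l$ are orthonormal Schwartz functions. Let $\mathcal E$ be their span.

\begin{lemma}\label{levels}
Every unitary operator of $\mathcal E$ is the restriction of a product of a bounded number of elementary multipliers on $L^2(\R)$.
\end{lemma}

\begin{proof}
Given $t_l\in[0,1)$, choose a real $v\in C_b^\infty$ equal to $t_l$ on the support of $\theta(\cdot-l/n)$, for each $l$. Then $e^{2\pi iv(D)}e_l=e^{2\pi it_l}e_l$. This gives all diagonal unitary matrices.

Given an $n$-periodic sequence $s_r\in[0,1)$, choose a real $v\in C_b^\infty$ equal to $s_r$ on $r+[-\frac14,\frac14]$, for each $r$. Write $e^{2\pi is_r}=\sum_la_le^{2\pi irl/n}$. Multiplication by $e^{2\pi iv}$ preserves $\mathcal E$ and acts there as $\sum_la_l\Sigma^l$, where $\Sigma e_l=e_{l+1}$. This gives all circulant unitary matrices.

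The Lie algebra generated by these two tori contains the diagonal skew-Hermitian matrices and $\Sigma-\Sigma^*$. Being invariant under the diagonal torus, it contains the root planes with indices $(l,l+1)$, so it is $\mathfrak u(n)$. The two tori therefore generate $U(n)$. By Baire's theorem, the words of some fixed length cover an open set. By compactness, the words of some larger fixed length cover $U(n)$.
\end{proof}

\begin{proposition}\label{amplify}
Let $M$ be a linear combination of at most $n-2$ operators on $L^2(\R^m)$, each a product of at most eleven elementary multipliers.

{\rm(i)} There are $s>0$ and $W\in\cG^0_{m+1}$, a product of a bounded number of elementary multipliers, such that $M=s\,J_{e_0}^*WJ_{e_0}$.

{\rm(ii)} If $M$ is unitary, there is $U\in\cG^0_{m+1}$ such that $UJ_{e_0}=J_{e_0}M$. The number of its factors is bounded in terms of the sum of the moduli of the coefficients.
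\end{proposition}

\begin{proof}
Constant phases can be absorbed in the multipliers, so we may write
\[
M=\sum_{l=0}^{n-1}c_lW_l,\qquad c_l\geq0,
\]
where two terms are kept for $tI+t(-I)$. Choosing $t\geq0$ suitably, we arrange that $s=\sum c_l$ satisfies
\begin{equation}\label{angle}
s^{-1}=\sin\vartheta,\qquad\vartheta=\frac{\pi}{4r+2},
\end{equation}
for an integer $r\geq1$. We take the smallest possible $r$. All the operators below preserve $\mathcal H=L^2(\R^m)\otimes\mathcal E$.

(i) Let $v_l\in C_b^\infty(\R)$ be real, equal to $1$ on the support of $\theta(\cdot-l/n)$ and to $0$ on the supports of the other translates. If $\mu^{-1}e^{2\pi iv}\mu$ is elementary on $L^2(\R^m)$, then
\[
(\mu\otimes\cF)^{-1}e^{2\pi iv(x)v_l(\eta)}(\mu\otimes\cF)
\]
is elementary on $L^2(\R^{m+1})$. It acts as $\mu^{-1}e^{2\pi iv}\mu$ on $L^2(\R^m)\otimes e_l$, and as the identity on $L^2(\R^m)\otimes e_{l'}$ for $l'\neq l$. A product of at most $11n$ such operators gives $W'\in\cG^0_{m+1}$ with
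\[
W'(f\otimes e_l)=W_lf\otimes e_l\qquad\text{for all }l .
\]
By Lemma \ref{levels} there is $\Theta\in\cG^0_1$ which preserves $\mathcal E$ and maps $e_0$ to $\sum_l(c_l/s)^{1/2}e_l$. Then $W=(I\otimes\Theta)^{-1}W'(I\otimes\Theta)$ satisfies $J_{e_0}^*WJ_{e_0}=M/s$.

(ii) Let $Q$ be the projection of $\mathcal H$ onto $L^2(\R^m)\otimes e_0$. By Lemma \ref{levels} there is $R\in\cG^0_{m+1}$ which acts on $\mathcal H$ as $I-2Q$. We claim that
\[
U=(-WRW^{-1}R)^rW
\]
has the required property. The argument is that of \cite{BCCKS}.

Let $\|f\|=1$, $u=f\otimes e_0$ and $u'=Mf\otimes e_0$. By (i), \eqref{angle} and $M^*M=I$,
\[
QWu=\sin\vartheta\;u',\qquad QW^{-1}u'=\sin\vartheta\;u .
\]
Thus $Wu=\sin\vartheta\,u'+\cos\vartheta\,u''$, where $u''$ is a unit vector with $Qu''=0$. On the plane spanned by $u'$ and $u''$, the operator $R$ is the reflection in the line through $u''$. Moreover
\[
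WRW^{-1}(Wu)=-Wu,\qquad WRW^{-1}u'=u'-2\sin\vartheta\;Wu .
\]
So $-WRW^{-1}$ preserves this plane, and acts on it as the reflection in the line through $Wu$. The product of the two reflections is the rotation by $2\vartheta$ from $u''$ towards $u'$. Therefore
\[
Uu=\sin\big((2r+1)\vartheta\big)u'+\cos\big((2r+1)\vartheta\big)u''=u' .\qedhere
\]
\end{proof}

\section{Factorization of FIOs}\label{proofs}

From now on we put
\[
m=4d+1,\qquad k=15d+5,\qquad h=\varphi_{15d+4}\otimes e_0 .
\]
Then $d+k=4m+1$ and $J_h=J_{e_0}J_{3m}J_{3d+1}$.

Given a coarsely canonical $\chi$, let $X$ be the cascade of Theorem \ref{three}. The operator
\[
Z_1=(X\otimes I)J_{3d+1}:L^2(\R^d)\to L^2(\R^m),\qquad Z_1f=XJ_{3d}f\otimes\varphi,
\]
is an isometry in $\FIO(j\circ\chi)$.

\begin{theorem}\label{compression}
Let $\chi$ be coarsely canonical. An operator $T$ belongs to $\FIO(\chi)$ if and only if
\begin{equation}\label{comp}
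T=c\,J_h^*UJ_h
\end{equation}
for some $c>0$ and some cascade $U\in\cG_{d+k}\cap\FIO(\kappa)$ with $\kappa\circ j-j\circ\chi$ bounded. The length of $U$ can be bounded in terms of $d$ alone.
\end{theorem}

\begin{proof}
Let $T\in\FIO(\chi)$. By Lemma \ref{calculus}, the operator $A=J_{3d+1}TZ_1^*$ belongs to $\FIO(\id)$ on $L^2(\R^m)$. Since $Z_1^*Z_1=I$, we have $T=J_{3d+1}^*AZ_1$.

By Proposition \ref{five}, $A=J_{3m}^*MJ_{3m}$. By \eqref{four}, $M$ is a linear combination of $4^5$ products of five elementary multipliers. Proposition \ref{amplify}(i) then gives $M=sJ_{e_0}^*WJ_{e_0}$, and \eqref{comp} holds with $c=s$ and $U=W(X\otimes I)$. The length of $U$ is bounded in terms of $d$. The assertion about $\kappa$ follows from $W\in\FIO(\id)$ and Theorem \ref{three}.

Conversely, if $U$ is as in the statement, then $UJ_h\in\FIO(j\circ\chi)$. We have $\pi(z)^*J_h^*=J_h^*\pi(j(z))^*$, and $J_h^*$ is continuous between Schwartz spaces. Lemma \ref{calculus}(i) gives $J_h^*UJ_h\in\FIO(\chi)$.
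\end{proof}

Writing out the Fourier transforms in \eqref{comp}, we obtain \eqref{integral}. Each factor of a cascade preserves $\cS$, so each of the successive integrals converges absolutely. This proves Theorem 2.

Theorem 1 is contained in the next statement.

\begin{theorem}\label{main}
Let $T$ be a linear isometry of $L^2(\R^d)$.

{\rm(i)} If $T\in\FIO(\chi)$ and $\chi$ is coarsely canonical, there is $U\in\cG_{d+k}$ with $UJ_h=J_hT$. The length of $U$, and the derivatives of order at least two of its potentials, are bounded in terms of $d$, $L$ and the constants $C_N$ in \eqref{decay}.

{\rm(ii)} Conversely, suppose that $UJ_{h'}=J_{h'}T$ for a unit vector $h'\in\cS(\R^l)$ and a cascade $U\in\cG_{d+l}$, with $l$ arbitrary. Then $T\in\FIO(\chi)$ for a coarsely canonical $\chi$.
\end{theorem}

\begin{proof}
(i) Let $\tau$ be the translation by $1$ in the last of the $m$ variables, and put $Z_2=\tau J_{3d+1}T$. This is another isometry in $\FIO(j\circ\chi)$. Its range is orthogonal to that of $Z_1$, because $\varphi$ and $\varphi(\cdot-1)$ have disjoint supports. Hence $(Z_1-Z_2)/\sqrt2$ is an isometry, and
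\[
A=\tau^{-1}\big(I-(Z_1-Z_2)(Z_1-Z_2)^*\big)
\]
is unitary on $L^2(\R^m)$. By Lemma \ref{calculus}(iii), $A\in\FIO(\id)$. Since $(Z_1-Z_2)^*Z_1=I$, we have
\begin{equation}\label{swap}
AZ_1=\tau^{-1}Z_2=J_{3d+1}T .
\end{equation}

Let $\tilde A$ be given by Corollary \ref{finite}. By \eqref{four}, it is a linear combination of at most $3\cdot4^{11}\leq n-2$ products of at most eleven elementary multipliers. Proposition \ref{amplify}(ii) gives $U_0\in\cG^0_{4m+1}$ with $U_0J_{e_0}=J_{e_0}\tilde A$. For $U=U_0(X\otimes I)$ we obtain from \eqref{swap}
\[
UJ_h=U_0J_{e_0}J_{3m}Z_1=J_{e_0}\tilde AJ_{3m}Z_1=J_{e_0}J_{3m}AZ_1=J_hT .
\]
The constants in \eqref{decay} for $Z_1$, $Z_2$ and $A$ depend only on $d$, $L$ and those for $T$. So do the weights of Lemma \ref{weight}, the bounds for the multipliers, and the integer $r$ in \eqref{angle}. This proves the uniformity.

(ii) We have $U\in\FIO(\kappa)$ for a smooth bi-Lipschitz symplectomorphism $\kappa$. Write
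\[
\kappa(j(w))=(\chi(w),y(w))\in\R^{2d}\times\R^{2l}.
\]
Since $UJ_{h'}\in\FIO(\kappa\circ j)$, the functions
\[
\pi(\kappa(j(w)))^*UJ_{h'}\pi(w)g=\big(\pi(\chi(w))^*T\pi(w)g\big)\otimes\big(\pi(y(w))^*h'\big)
\]
are bounded in $\cS$. Both factors have norm one. Using the seminorms $\|t^\alpha\partial^\beta f\|$, we see that each factor stays in a bounded subset of $\cS$.

For the first factor this means that $T\in\FIO(\chi)$. For the second it implies that $y$ is bounded. Then \eqref{qi} follows from the bi-Lipschitz property of $\kappa$. Finally, $\chi^*\lambda+y^*\lambda-\lambda$ is closed because $\kappa\circ j$ is a symplectic embedding, and $y^*\lambda$ is bounded because $y$ is bounded and Lipschitz. This gives \eqref{exact}.
\end{proof}

\section{The case of Schr\"odinger propagators}\label{schr}

Let $H(t,z)$ be real, continuous in $t$ and smooth in $z$, with
\begin{equation}\label{ham}
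|\partial_z^\alpha H(t,z)|\leq C_\alpha,\qquad|\alpha|\geq2,\quad|t|\leq t_0 .
\end{equation}
Denote by $S_\hbar(t)$ the propagator of \eqref{cauchy}. We use the following result of Tataru \cite{Ta}, see also \cite{KT}. For $|t|\leq t_0$, the operator $S_1(t)$ is unitary and belongs to $\FIO(\chi_t)$, where $\chi_t$ is the classical flow. The constants in \eqref{decay} and the Lipschitz constants of $\chi_t^{\pm1}$ depend only on $d$, $t_0$ and the $C_\alpha$.

\begin{corollary}
Assume \eqref{ham}, and put $h_\hbar(y)=\hbar^{-k/4}h(y/\sqrt\hbar)$. There are $K_0$ and $C$ with the following property. For every $|t|\leq t_0$ and $0<\hbar\leq1$, there are $K\leq K_0$ and potentials $P_0,\dots,P_K$ on $\R^{d+k}$, with Hessians bounded by $C$, such that for all $f\in L^2(\R^d)$
\[
\big(S_\hbar(t)f\big)\otimes h_\hbar
=e^{2\pi iP_K/\hbar}\,e^{i\hbar\Delta/4\pi}\cdots e^{i\hbar\Delta/4\pi}\,e^{2\pi iP_0/\hbar}\,(f\otimes h_\hbar).
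\]
\end{corollary}

\begin{proof}
The unitary dilation by $\sqrt\hbar$ turns \eqref{cauchy} into the same problem with $\hbar=1$ and symbol $\hbar^{-1}H(t,\sqrt\hbar\,z)$. This symbol satisfies \eqref{ham} with the same constants, so Theorem \ref{main}(i) applies uniformly in $t$ and $\hbar$. In the resulting cascade we substitute
\[
\cF=e^{i\pi(d+k)/4}\,e^{-i\pi|x|^2}\,e^{i\Delta/4\pi}\,e^{-i\pi|x|^2},
\]
and we absorb the chirps and the constant into the neighbouring potentials. We then undo the dilation in all $d+k$ variables. This replaces each potential $P$ by $\hbar P(\cdot/\sqrt\hbar)$, which has the same bound on its Hessian.
\end{proof}

\section{Necessity of the auxiliary variables}\label{necessity}

The first obstruction comes from counting parameters, in the spirit of Vitushkin's work on superpositions of functions \cite{Vi}.

\begin{proposition}\label{entropy}
Let $0\leq l<d$. There is a unitary $T\in\FIO(\id)$ on $L^2(\R^d)$ which is not of the form $cJ_{h'}^*UJ_{h'}$ for any $c\in\C$, any unit vector $h'\in\cS(\R^l)$ and any $U\in\cG_{d+l}$.
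\end{proposition}

\begin{proof}
Take a real $\psi\in C_c^\infty((0,2))$ with $\sum_{r\in\Z}\psi(t-r)^2=1$, and let $\Lambda=(2\Z)^d\times\Z^d$. The functions $\gamma_\nu=\pi(\nu)\psi^{\otimes d}$, $\nu\in\Lambda$, are orthonormal. For $\varepsilon\in\{0,1\}^\Lambda$, the operator
\[
T_\varepsilon=I-2\sum_{\nu\in\Lambda}\varepsilon_\nu\la\cdot,\gamma_\nu\ra\gamma_\nu
\]
is unitary and belongs to $\FIO(\id)$. We show that it has the required property for almost every $\varepsilon$, with respect to the product of the uniform measures.

Put $\|F\|_*=\|F\|+\||x|F\|+\||\xi|\hat F\|$. For an integer $b$, let $\mathcal C_b$ be the set of operators $cJ_{h'}^*UJ_{h'}$ such that $|c|\leq b$, $\|h'\|_*\leq b$, the length of $U$ is at most $b$, and its potentials satisfy
\[
P(0)=0,\qquad|\nabla P(0)|\leq b,\qquad|\nabla^2P|\leq b .
\]
Every operator of the form in the statement lies in some $\mathcal C_b$. We fix $b$ and let the constants depend on it.

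Let $R\geq2$ and $|\nu|\leq R$. The Fourier transform and the chirps $U_P$ are bounded for the norm $\|\cdot\|_*$. Hence each intermediate vector $F$ in the computation of $U(\gamma_\nu\otimes h')$ satisfies $\||x|F\|\lesssim R$.

For a small $\delta>0$, classify the potentials by rounding to multiples of $\delta$ their values at the points of $\sqrt\delta\,\Z^{d+l}$ in the ball of radius $R/\delta+1$. There are at most $\exp(C_\delta R^{d+l}\log R)$ classes. By the bound on the Hessians, two potentials $P,P'$ in the same class differ by $O(\delta)$ on the ball of radius $R/\delta$. Therefore
\[
\|(U_P-U_{P'})F\|\lesssim\delta+(\delta/R)\,\||x|F\|\lesssim\delta .
\]
The admissible pairs $(c,h')$ form a precompact subset of $\C\times L^2$. Choose $\delta$ small in terms of $b$ and replace the factors one at a time. We find that $\mathcal C_b$ splits into at most $\exp(CR^{d+l}\log R)$ classes such that, for $T,T'$ in the same class,
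\[
\|(T-T')\gamma_\nu\|<2\qquad\text{for all }|\nu|\leq R .
\]

On the other hand, $\|(T_\varepsilon-T_{\varepsilon'})\gamma_\nu\|=2$ if $\varepsilon_\nu\neq\varepsilon'_\nu$. So the sequences $\varepsilon$ with $T_\varepsilon\in\mathcal C_b$ have at most $\exp(CR^{d+l}\log R)$ restrictions to $\{|\nu|\leq R\}$, out of at least $\exp(c_0R^{2d})$, with $c_0>0$. Since $d+l<2d$, letting $R\to\infty$ shows that they form a null set. It remains to take the union over $b$.
\end{proof}

The second obstruction is topological. It uses logarithmic spirals, whose role in bi-Lipschitz factorization goes back to Freedman and He \cite{FH}.

\begin{proposition}\label{spiral}
Let $d=1$, and let $\mathfrak A$ be the algebra generated by $\cF$, the FIOs of type I and their adjoints. There are a smooth canonical transformation $\chi$, with bounded derivatives of all positive orders, and $T\in\FIO(\chi)$ such that $\|T-A\|\geq\frac12$ for every $A\in\mathfrak A$.
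\end{proposition}

\begin{proof}
\emph{Step 1: rotation of chords.} Identify $\R^2$ with $\C$. If $\kappa$ is an orientation preserving homeomorphism, the function $(\kappa(z)-\kappa(w))/(z-w)$ has a continuous argument on $\{z\neq w\}$, unique up to a constant. Let $\osc\kappa$ be the oscillation of this argument. For an open disc $D$, let $\osc_D\kappa$ be its oscillation over the pairs in $D$, which depends only on $\kappa|_D$. We have
\[
\osc(\kappa\kappa')\leq\osc\kappa+\osc\kappa',\qquad\osc\kappa^{-1}=\osc\kappa .
\]
Both quantities are invariant under translations and dilations, and lower semicontinuous for locally uniform convergence.

Suppose that $\kappa(y,\eta)=(x,\xi)$ is generated by a phase satisfying \eqref{phase}. Then $\partial x/\partial y=1/\partial^2_{x,\eta}\Phi$ has constant sign. So the argument varies by at most $\pi$ on the connected set of pairs with $z-w>0$. Any other pair is reached by turning $z$ around $w$ through an angle at most $\pi$. If $\kappa$ is $L$-bi-Lipschitz, this changes the argument by at most $\pi(L^2+1)$. Hence $\osc\kappa<\infty$.

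By \cite{CNR} and Lemma \ref{calculus}(ii), every $A\in\mathfrak A$ is therefore a finite sum of operators $A_i\in\FIO(\kappa_i)$, with $\kappa_i$ bi-Lipschitz and $\osc\kappa_i<\infty$.

\emph{Step 2: a map which spirals in every disc.} Let $(a_l)$ be a dense sequence in the open unit disc $D_0$, and let $D_l\subset D_0$ be a disc of centre $a_l$ and radius $r_l\leq2^{-l}$. Define
\[
\sigma_l(a_l+se^{it})=a_l+se^{i(t+u_l(s))},
\]
where $u_l$ is smooth, vanishes for $s\geq r_l/2$, equals a constant $M_l$ near $0$, and satisfies $|su_l'(s)|\leq2^{-l}$. Such a function exists for any $r_l$ and $M_l$.

The map $\sigma_l$ is smooth, area preserving and $(1+2^{-l})$-bi-Lipschitz. Looking at the pairs $(z,a_l)$, we see that $\osc_{D_l}\sigma_l\geq M_l$. The maps $\psi_l=\sigma_1\circ\cdots\circ\sigma_l$ are uniformly bi-Lipschitz, and they converge uniformly to a map $\psi$.

We choose $r_l$ and $M_l$ inductively. Since $\psi_{l-1}$ is a diffeomorphism, $\osc_{D_l}\psi_{l-1}$ is finite. We can thus take $M_l$ so large that $\osc_{D_l}\psi_l>l$. This is an open condition for uniform convergence, so we can take the later radii so small that $\osc_{D_l}\psi>l$ as well. It follows that
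\begin{equation}\label{wild}
\osc_D\psi=\infty\qquad\text{for every disc }D\subset D_0 .
\end{equation}

\emph{Step 3: the canonical transformation.} Choose $R_l\to\infty$ such that $R_l^{1-|\alpha|}\sup|\partial^\alpha\psi_l|\leq1$ for $2\leq|\alpha|\leq l$. Choose a locally finite family of disjoint discs $b_l+R_lD_0$. Put
\[
\chi(b_l+R_lz)=b_l+R_l\psi_l(z),\qquad z\in D_0,
\]
and $\chi=\id$ elsewhere. Then $\chi$ is a smooth canonical transformation with bounded derivatives of all positive orders.

We claim that $\min_i|\chi-\kappa_i|$ is unbounded for every finite family $(\kappa_i)$ as in Step 1. Suppose not. Along a subsequence, each of the maps
\[
z\mapsto\big(\kappa_i(b_l+R_lz)-b_l\big)/R_l
\]
either tends to infinity or converges locally uniformly to a bi-Lipschitz map $\tilde\kappa_i$ with $\osc\tilde\kappa_i<\infty$. The finitely many closed sets $\{\tilde\kappa_i=\psi\}$ cover $D_0$. One of them contains a disc $D\subset D_0$, which contradicts \eqref{wild}.

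\emph{Step 4: the operator.} Let
\[
T=\sum_{\nu\in2\Z^2}\la\cdot,\pi(\nu)g\ra\,\pi(\chi(\nu))g .
\]
Since $|\la\pi(w)g,\pi(z)g\ra|=e^{-\pi|z-w|^2/2}$ and $\chi$ is bi-Lipschitz, $T$ belongs to $\FIO(\chi)$. For every $\nu\in2\Z^2$,
\[
|\la T\pi(\nu)g,\pi(\chi(\nu))g\ra|\geq1-\sum_{0\neq\nu'\in2\Z^2}e^{-\pi|\nu'|^2/2}\geq\tfrac12 .
\]
Let $A=\sum_iA_i\in\mathfrak A$. By Step 3 and the Lipschitz bounds, there is a sequence of lattice points $\nu$ along which $\min_i|\chi(\nu)-\kappa_i(\nu)|\to\infty$. Along it, $\la A\pi(\nu)g,\pi(\chi(\nu))g\ra\to0$ by \eqref{decay}. Hence $\|T-A\|\geq\frac12$.
\end{proof}

\end{document}
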